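# The body order of dynamic propensity: two-body descriptors become exact in mixtures and miss half of the signal in polymer chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Classifiers built on the atomic cluster expansion (ACE) indicate that two-body descriptors suffice to predict mobility in glass-forming mixtures, whereas polymers need three-body terms. We prove long-time versions of both statements for two families of Brownian models. In mixtures with ideal statics and general short-range many-body diffusivities, the propensity approaches a sum over neighbors of one explicit radial function per species. Unless certain transport coefficients all vanish, the explained variance and the classification accuracy of this predictor tend to one. No higher body order or nonlinear model can then improve on it asymptotically. We also find the optimal scores at every cutoff radius. In ideal bead-spring chains with anharmonic bonds, no function of the radial distances explains more than half of the variance, while one three-body descriptor explains all of it.

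## Introduction

Particles in a supercooled liquid differ widely in how far they move, and part of this difference is encoded in their initial positions. That part is measured by the dynamic propensity, the mean squared displacement of a particle over all trajectories that start from one configuration [1]. Machine learning predicts the propensity well [2], even with linear models [3].

Which structural correlations carry the information? Rottler and Ortner [4] examined this question with ACE [5], whose descriptors are sorted by body order. In two binary mixtures, accuracy saturated after a few two-body features. A bead-spring polymer also required three-body features. Their evidence concerns linear models with up to four-body terms and a finite cutoff. Such a plateau cannot exclude gains from higher orders or nonlinear models, and it does not identify the optimal descriptor. Later simulations found that a weighted pair entropy needs medium-range information to predict long-time dynamics [6]. A linear relation between the global pair distribution and vibrational spectra has been derived perturbatively [7], and rigorous body-order estimates exist for tight-binding energies [8]. We know of no such theorem for the propensity.

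Conservation laws offer a route to one. They give lower bounds on dynamic fluctuations [9], and simulations link the propensity to fluctuations of local composition [10]. For zero-range [11] and non-gradient exclusion processes [12], the slowest relaxation of a local observable is carried by the density. Decay estimates, homogenization and equilibrium fluctuations have been established for the one-species form of the continuum model used below [13–15]. These theorems concern observables at fixed places. The propensity instead depends on the whole path of a moving particle.

Here we determine the leading fluctuation of the propensity, as a function of the full initial configuration, for a class of mixtures and a class of chains. The results are analytical and asymptotic in time. They do not cover the Lennard-Jones systems of ref. [4] at the relaxation time $\tau_\alpha$, or activation by shear.

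## Methods

### Model systems

**Mixtures.** Particles with positions $x_i\in\mathbb R^3$ belong to finitely many species $z_i$, with densities $\rho_z>0$. They obey

$$dx_i=\nabla_i a_i\,dt+\sqrt{2a_i}\,dW_i . \tag{1}$$

The diffusivity $a_i$ depends on $z_i$ and on the species and relative positions of the neighbors within unit distance. It is smooth, invariant under rotations and reflections, and satisfies $1\le a_i\le\Lambda$. We assume that $|\nabla_i a_i|$ grows at most exponentially with the number of neighbors. There is no restriction on the body order of $a_i$, the contrast $\Lambda$ or the densities. As in kinetically constrained glass models, the equilibrium state is ideal (Poisson) and all interactions are kinetic.

We add a central particle $0$ of species $z_0$. Its environment $\eta$ consists of the points $y_j=(x_j-x_0,z_j)$, at distances $r_j$. Writing $X_j(t)$ for displacements, the propensity is

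$$\mu_t(\eta)=\mathbb E\big[\,|X_0(t)|^2\mid\eta\,\big].$$

It is defined in a periodic box of side $L$, and $L\to\infty$ is taken before $t\to\infty$. We need the transport coefficients

$$D_0=\lim_{t\to\infty}\frac{\mathbb E|X_0|^2}{6t},\qquad \gamma_z=\rho_z\frac{\partial D_0}{\partial\rho_z},\qquad c_z=\lim_{t\to\infty}\frac1{6t}\,\mathbb E\!\!\sum_{j\ne0,\,z_j=z}\!\!X_0\cdot X_j ,$$

and the symmetric collective diffusion matrix $\mathsf D_{zz'}$ defined in Section S2. Their existence is part of the proof.

**Chains.** Beads $j=-n,\dots,n$ are joined by bonds $q_j=x_{j+1}-x_j$ and obey

$$dx_j=[\nabla V(q_j)-\nabla V(q_{j-1})]\,dt+\sqrt2\,dW_j , \tag{2}$$

with free ends. The radial potential $V$ is smooth on a connected open set and diverges at its boundary. In equilibrium the bonds are independent with density proportional to $e^{-V}$. We assume that $q$ and $\nabla V(q)$ have finite sixth moments. This includes Rouse chains [16] and the usual FENE plus Lennard-Jones bond at melt temperatures and below. The propensity refers to bead $0$, and $n\to\infty$ is taken before $t\to\infty$.

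### The atomic cluster expansion in orthogonal form

For the mixture, let $\delta_yu$ be the change in $u(\eta)$ when a particle is inserted at $y$. Define the kernels

$$u_n(y_1,\dots,y_n)=\Big(\frac{\rho_{z_1}\cdots\rho_{z_n}}{n!}\Big)^{1/2}\mathbb E[\delta_{y_1}\cdots\delta_{y_n}u].$$

The map $u\mapsto(u_n)$ is unitary onto the sequences of symmetric square-integrable kernels [17], so that $\|u\|^2:=\mathbb E|u|^2=\sum_n\|u_n\|^2$. We call $n$ the degree. It labels the $(n+1)$-body term of the cluster expansion after orthogonalization against all lower terms. The two-body function $\sum_jK(r_j,z_j)$ has $u_1=\sqrt{\rho_z}K$ and no higher kernels. Conditioning on the particles inside a ball restricts all kernels to that ball.

### Scores

The regression score of a predictor $T$ is the explained variance

$$\mathcal S=1-\|\mu_t-T\|^2/\operatorname{Var}\mu_t .$$

For classification, the top and bottom fractions $f$ of the propensity distribution are labeled active and inactive, and accuracy is measured on this balanced set. Reference [4] used $f=0.05$ and a nonaffine displacement strongly correlated with the propensity.

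## Results and Discussion

We begin with mixtures. Let $\lambda_\nu$ and $e^\nu$ be the eigenvalues and orthonormal eigenvectors of $D_0\mathbb 1+\mathsf D$. Set

$$\Theta'_\nu=\frac{4D_0}{\lambda_\nu}\sum_z e^\nu_z\,\frac{\gamma_z-c_z}{\sqrt{\rho_z}},\qquad \Theta_\nu=6\sum_z e^\nu_z\,\frac{\gamma_z}{\sqrt{\rho_z}}-\Theta'_\nu ,$$

$$K_t(r,z)=\sum_\nu\frac{e^\nu_z}{\sqrt{\rho_z}}\left[\Theta_\nu\frac{\operatorname{erfc}(r/\sqrt{4\lambda_\nu t})}{4\pi\lambda_\nu r}+\Theta'_\nu\frac{t\,e^{-r^2/4\lambda_\nu t}}{(4\pi\lambda_\nu t)^{3/2}}\right]. \tag{3}$$

**Theorem 1.** *For every mixture (1), as $t\to\infty$,*

$$\operatorname{Var}\Big[\mu_t-\sum_{j\ne0}K_t(r_j,z_j)\Big]=o(\sqrt t),\qquad \operatorname{Var}\mu_t=\sigma^2\sqrt t+o(\sqrt t), \tag{4}$$

*where*

$$\sigma^2=\sum_\nu\frac{(2-\sqrt2)(4\Theta_\nu^2+2\Theta_\nu\Theta'_\nu)+2^{-3/2}(\Theta'_\nu)^2}{(4\pi\lambda_\nu)^{3/2}} . \tag{5}$$

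*The constant $\sigma$ is positive unless all $\gamma_z$ and $c_z$ vanish.*

The proof is in Sections S1–S4. Equation (4) bounds all higher body orders together. It holds even when $a_i$ depends strongly on bond angles.

Physically, a fluctuation of density or composition on the scale $\sqrt t$ survives throughout the observation time. It changes the diffusivity of the central particle through $\gamma_z$, and its gradient causes a drift through $\gamma_z-c_z$. Other features of the initial structure are forgotten sooner.

The condition $\sigma>0$ holds whenever the self-diffusion coefficient responds to the density of some species. The variational formula of Section S2 gives $1/\mathbb E[a_0^{-1}]\le D_0\le\mathbb E a_0$. Hence $D_0$ is not constant if $a_0$ falls from $\Lambda$ for an isolated particle to $1$ for a crowded one.

**Corollary.** *Suppose $\sigma>0$.*

*(a) The two-body predictor (3), with a constant added, has $\mathcal S\to1$. Thresholding it at its mean gives accuracy tending to one.*

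*(b) Consider all predictors, linear or not, that see only the particles within $r_{\rm cut}=\kappa\sqrt t$. Their optimal score tends to*

$$\varrho^2=\frac{\sum_z\rho_z\int_0^\kappa K_1(r,z)^2r^2dr}{\sum_z\rho_z\int_0^\infty K_1(r,z)^2r^2dr}.$$

*Their optimal accuracy tends to $\mathbb P(Z'>0\mid Z>u_f)$, where $Z,Z'$ are jointly normal with zero mean, unit variance and correlation $\varrho$, and $\mathbb P(Z>u_f)=f$. Truncating (3) at $r_{\rm cut}$ attains both limits.*

*(c) At any fixed cutoff, the optimal score tends to $0$ and the optimal accuracy to $1/2$.*

*Proof.* Split the sum in (4) at $r_{\rm cut}$. The outer part is independent of all particles inside. The optimal regressor is the conditional mean, so it equals the inner part plus a constant, up to $o(t^{1/4})$ in norm. The scaling $K_t(r,z)=t^{-1/2}K_1(r/\sqrt t,z)$ gives $\varrho^2$.

After rescaling, both parts are Poisson sums of fixed square-integrable functions at intensity proportional to $t^{3/2}$. They are therefore asymptotically Gaussian. The conditional probabilities of the two labels converge in mean to their Gaussian values, for which the optimal rule is the sign of the centered inner part. This proves (b). The same argument without a cutoff gives (a), and $\kappa\to0$ gives (c). ∎

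Thus two-body terms are optimal at every cutoff, but the cutoff must grow like $\sqrt t$. The optimal weight varies slowly and has no shell structure. This agrees qualitatively with ref. [4], where the first features selected for thermal motion in mixtures were the lowest radial functions of the two species.

Chains behave differently. Let $\ell^2=\mathbb E|q|^2/3$. Let $\Gamma_t(j)$ be the distribution of a random walk along the chain that starts at $0$ and jumps to each adjacent bead at rate $\ell^{-2}$. Define

$$B_t=\sum_{j,k}\Gamma_t(j)\Gamma_t(k)\,(x_j-x_0)\cdot(x_k-x_0). \tag{6}$$

This is a three-body ACE feature of angular order $l=1$, with the position along the chain serving as the species label.

**Theorem 2.** *For every chain (2), $\operatorname{Var}\mu_t$ is of order $t$ and $\operatorname{Var}(\mu_t-B_t)=o(t)$. Every predictor that depends only on the labeled distances $(|x_j-x_0|)_j$ satisfies*

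$$\limsup_{t\to\infty}\mathcal S\le\tfrac12 .$$

*For harmonic bonds, $\mu_t-B_t$ is constant and $\mathcal S\le1/2$ for all $t>0$ and all $n\ge1$.*

The proof is in Section S5. Each arm of the chain pulls on the central bead, and distances from that bead cannot reveal whether the two pulls add or cancel. The bound covers every nonlinear function of two-body descriptors, including the unlabeled descriptors of ref. [4]. The exact predictor (6) does use the labels.

## Conclusions

We have determined the body order of the long-time propensity in two families of models.

(i) In mixtures with $\sigma>0$, one radial function per species captures asymptotically all of the variance. In these models the plateau reported in ref. [4] extends to all body orders and all nonlinear predictors.

(ii) Transport coefficients fix this function, so no training on propensities is needed.

(iii) The cutoff radius alone limits the attainable score and accuracy, and we have found both limits exactly.

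(iv) In chains, connectivity alone hides at least half of the variance from radial descriptors, and one three-body term recovers it. This mechanism differs from the absence of locally favored structures suggested in ref. [4].

Extending the proofs to excluded volume, and estimating the corrections at $t\approx\tau_\alpha$, remain open. Equations (3) and (6) supply descriptors with which simulations could test that regime.

## Supporting Information

### S1. Locality

Fix a Cartesian unit vector $e$, and write $\partial_j=e\cdot\nabla_j$ and $b_j=\partial_ja_j$. On kernels, $\nabla_0=-\sum_j\nabla_{y_j}$.

A *field* $F$ has a central component $F_0$ and components $F(y)$, all vector-valued functions of $\eta$. Its squared norm is $\|F_0\|^2+\int\|F(y)\|^2dy$, where the integral includes the species sum. The gradient of $u$ is the field $\nabla u=(\nabla_0u,\sqrt{\rho_z}\nabla_y\delta_yu)$. The degree-$n$ kernel of its $y$ component is $\sqrt{n+1}\,\nabla_yu_{n+1}(y,\cdot)$. Hence $\nabla^*\nabla$ multiplies Fourier-transformed kernels by $|\sum_jk_j|^2+\sum_j|k_j|^2$. We write $H^1$ for the space with norm $\|u\|+\|\nabla u\|$.

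Let $A$ multiply $F_0$ by $a_0$, and $F(y)$ by the diffusivity of a particle inserted at $y$. By the Mecke insertion formula [17], the Dirichlet form of (1) is $\langle\nabla u,A\nabla u\rangle$. For complex $\theta$,

$$P^\theta_tu:=\mathbb E\big[e^{\theta e\cdot X_0(t)}u(\eta_t)\mid\eta\big]=e^{-tH^\theta}u,\qquad H^\theta=(\nabla-\bar\theta e)^*A(\nabla+\theta e),$$

where $e$ sits in the central component. In infinite volume this form defines $P_t^\theta$. Write $P_t=P_t^0$ and $P_t'=\partial_\theta P_t^\theta|_{\theta=0}$.

Let $r$ multiply kernels by $\max(1,|y_1|,\dots,|y_n|)$. On $F(y)$, include $|y|+1$ in the maximum. The spectral projections of $r$ are conditional expectations on balls that contain the range of the relevant diffusivity. Therefore $A$ commutes with $r$. Set $\|u\|_R=\|(1+r/R)^mu\|$, with $m=4$ unless stated otherwise.

**Lemma 1.** *For every $m$, $R\ge1$ and $|\theta|\le1/R$, uniformly in large $L$,*

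$$\|P_t^\theta u\|_R^2+\int_0^t\|\nabla P_s^\theta u\|_R^2\,ds\le Ce^{Ct/R^2}\|u\|_R^2 .$$

*In particular, $\|P_t'u\|_R\le CR\|u\|_R$ for $t\le R^2$.*

*Proof.* This adapts the cutoff estimates of refs. [11, 13]. Take $\omega=(J+r/R)^m$ with a large constant $J$, and first truncate it at large $r$. The gradient of the maximum is bounded, and the two definitions of $r$ differ by at most one. Hence $\nabla(\omega^2u)=\omega^2\nabla u+\omega F$ with

$$\|F\|\le \frac{C}{JR}\big(\|\omega\nabla u\|+\|\omega u\|\big).$$

Test the evolution equation with $\omega^2u$. Since $A$ commutes with $\omega$ and $1\le A\le\Lambda$, for large $J$ we obtain

$$\frac d{dt}\|\omega u\|^2+\|\omega\nabla u\|^2\le CR^{-2}\|\omega u\|^2 .$$

Apply Gronwall's inequality and remove the truncation. Cauchy's formula in $\theta$ gives the last claim. ∎

Lemma 1 also gives the limit $L\to\infty$ for local initial data. The box and infinite-volume forms agree on functions of the ball of radius $L/4$. Multiply the box solution by a Lipschitz function of $r$ that equals $1$ below $L/8$ and $0$ above $L/4$. The product solves the infinite-volume equation up to terms involving only the region $r\ge L/16$. These are $O(L^{-m})$ in $L^2(0,t;H^{-1})$ for every $m$. By the energy inequality and interpolation, the solutions converge in all the norms of Lemma 1, locally uniformly in $\rho$.

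### S2. Large-scale limit at all body orders

We use oscillating test functions [18] in two cell spaces.

The *central* cell space is the space of fields. Its constants are the deterministic fields $(\xi,0)$, and its potential subspace is the closure of the gradients.

The *bulk* cell space consists of families $g=(g_z)$ of vector-valued functions of $\eta$. Here $A$ multiplies $g_z$ by the diffusivity of a particle of species $z$ at the origin. Constants are the elements of degree zero. In degree $n\ge1$, give the particle at the origin the momentum $k_0=-\sum_{j\ge1}k_j$. The potential subspace is the closed span of the kernels $ik_0\psi$, with $\psi$ symmetric in all $n+1$ pairs of momentum and species.

In both spaces, call an element *solenoidal* if it is orthogonal to constants and potentials. For central fields this implies $\nabla^*F=0$. For bulk elements it implies that the symmetrization of $k_0\cdot g$ vanishes. The projections onto these subspaces have smooth Fourier coefficients except where all momenta vanish. Call an element *regular* if it has finite degree and smooth Fourier kernels, compactly supported away from that point. Regular elements are then dense in the potential and solenoidal subspaces.

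For each constant $\xi$, minimizing $\langle\xi+\pi,A(\xi+\pi)\rangle$ over potentials $\pi$ gives

$$A(\xi+\pi)=\bar A\xi+\varsigma,\qquad \varsigma\text{ solenoidal}, \tag{7}$$

with $\bar A$ symmetric and $1\le\bar A\le\Lambda$. By isotropy, in the bulk $\bar A$ acts only on the species index. This defines $\mathsf D$. In the central space it is the scalar [19]

$$\inf_\chi\langle e+\nabla\chi,A(e+\nabla\chi)\rangle=\mathbb Ea_0-\int_0^\infty\langle b_0,P_sb_0\rangle ds,$$

which equals $D_0$ by (13) below.

Let $\bar H^\theta$ and $\bar P^\theta_t$ be obtained by replacing $A$ with $D_0$ on $F_0$ and with $\mathsf D$ on $F(y)$. These are Fourier multipliers that preserve the degree, and

$$\bar P_t'=2D_0t\,\partial_0\bar P_t . \tag{8}$$

**Lemma 2.** *For fixed $\tau>0$ and $s=\tau R^2$,*

$$\|(P_s-\bar P_s)u\|+R^{-1}\|(P_s'-\bar P_s')u\|\le\varepsilon(R)\|u\|_R ,$$

*where $\varepsilon(R)\to0$ as $R\to\infty$, locally uniformly in $\rho$.*

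*Proof.* Let $(U_Ru)_n=R^{-3n/2}u_n(\cdot/R)$, a unitary dilation. The Wick product $\diamond$ of kernels of degrees $n,n'$ is their symmetrized tensor product times $\binom{n+n'}{n}^{1/2}$. It is bounded at fixed degrees and obeys the Leibniz rule. It equals the ordinary product for functions of disjoint regions.

Take $\Phi$ of finite degree and a scalar function $\varphi$, both smooth and compactly supported in Fourier space. Put $\varphi_R=R^{-3/2}\varphi(\cdot/R)$. Modulate central and bulk elements by

$$[F]=F\diamond U_R\Phi,\qquad [g](y)=\varphi_R(y)\,g_z(\eta-y)\diamond U_R\Phi,\quad [g]_0=0 .$$

These fields have three properties.

(a) *For elements $g,g'$ of finite degree in either space, $\limsup_R\|A[g]-[g']\|\le C\|Ag-g'\|$, with $C$ depending only on $\Phi,\varphi$.* By approximation at fixed degree, we may take $g,g'$ local. Deleting from $U_R\Phi$ the part with an argument in a ball of fixed size changes it by $O(R^{-3/2})$, wherever the ball lies. The Wick products then become products of independent factors, and the norm factorizes. In the bulk case, the central particle affects the diffusivity only for $|y|\le1$, a region of weight $O(R^{-3})$.

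(b) *For a regular potential $\pi$, there is $h_R$ with $\|h_R\|+\|R\nabla h_R-[\pi]\|=O(1/R)$.* For central $\pi=\nabla\chi$, take $h_R=R^{-1}\chi\diamond U_R\Phi$. For bulk $\pi=ik_0\psi$, replace $\chi$ by the kernel $(n+1)^{-1/2}\hat\varphi_R(k_{\rm tot})\psi$. Here $k_{\rm tot}=\sum_{j=0}^nk_j$, and $\psi$ is evaluated at the momenta $k_j-k_{\rm tot}/(n+1)$. The claim follows from the Leibniz rule and $k_{\rm tot}=O(1/R)$.

(c) *For regular solenoidal $\varsigma$ and $|\theta|\le1$, $|\langle(R\nabla+\theta e)h,[\varsigma]\rangle|\le C\|\nabla h\|$ for all $h\in H^1$.* We have $\|\nabla^*[\varsigma]\|=O(1/R)$. In the central case only the term containing $\nabla_0U_R\Phi$ survives. In the bulk case, the symmetrization of $k_0\cdot\varsigma$ is smooth and vanishes at $k_{\rm tot}=0$. Moreover, $[\varsigma]$ is supported where $\sum|k_j|^2\ge c>0$. On that set $\|\nabla h\|$ controls $\|h\|$.

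*Strong convergence.* Let $\theta$ be imaginary. Let $\Psi$ be a Wick product of degree-one functions that are smooth and compactly supported in Fourier space. Such products span a core of $\bar H^\theta$. The field $(R\nabla+\theta e)U_R\Psi$ is a finite sum of modulated constants $[\xi]$.

For each of these, approximate $\pi$ and $\varsigma$ in (7) within $\delta$ by regular elements. Add the corresponding $h_R$ to $U_R\Psi$, and call the result $u_R$. Properties (a)–(c) give, uniformly in $h$,

$$\big|\langle h,(1+R^2H^{\theta/R})u_R-U_R(1+\bar H^\theta)\Psi\rangle\big|\le(C\delta+o(1))\big(\|h\|+R\|\nabla h\|\big).$$

By coercivity, and since $\delta$ is arbitrary, the resolvents converge strongly. Hence

$$\Delta_R^\theta:=U_R^{-1}\big(P_s^{\theta/R}-\bar P_s^{\theta/R}\big)U_R\to0\quad\text{strongly}.$$

*Norm convergence.* The map $r^{-4}:H^1\to L^2$ is compact. To see this, cut off at $r=J$ with a Lipschitz function. The Poincaré inequality in each variable bounds the squared norm of all degrees above $n$ by $C_J/n$, and Rellich's theorem handles each fixed degree.

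The operators $\Delta_R^\theta$ are self-adjoint. By the spectral theorem they are uniformly bounded from $L^2$ to $H^1$. They thus send bounded sequences to weakly null sequences in $H^1$. It follows that $\|r^{-4}\Delta_R^\theta\|=\|\Delta_R^\theta r^{-4}\|\to0$.

The operators $\Delta_R^\theta r^{-4}$ are holomorphic and uniformly bounded for $|\theta|<1$. By Vitali's theorem their derivatives at $0$ also tend to zero.

*Uniformity.* In the kernel representation only $A$ depends on $\rho$. It does so strongly continuously, because the matrix elements of $A$ and $A^2$ between bounded local kernels are continuous. The solutions of (7) are therefore continuous in $\rho$, and the argument applies along any convergent sequence of densities. ∎

### S3. Iteration over scales

Let $G_s(y)$ be the matrix kernel of $\exp[s(D_0\mathbb 1+\mathsf D)\nabla_y^2]$. Define the species vectors $Q(u)=\int u_1\,d^3y$ and $p(u)=\int y\,u_1\,d^3y$. We identify a degree-one function with its kernel.

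**Lemma 3.** *If $\mathbb Eu=0$ and $s\ge R^2$, then*

$$\|\bar P_su-G_sQ(u)\|\le C(R^2/s)^{5/4}\|u\|_R, \tag{9}$$

$$\|\bar P_su-G_sQ(u)+\nabla G_s\cdot p(u)\|\le C(R^2/s)^{3/2}\|u\|_R. \tag{10}$$

*Proof.* Rescale to $R=1$. The weighted norm controls $\int(1+|y|^2)|u_1|$. Taylor expansion of $\hat u_1$ at zero then leaves remainders $s^{-5/4}$ and $s^{-7/4}$, respectively.

In degree $n\ge2$, the multiplier is at most $e^{-s(|k_1|^2+|k_2|^2)}$. By Cauchy–Schwarz, $\|r^4u_n\|$ controls the $L^1$ norm in $(y_1,y_2)$ of the $L^2$ norm in the other variables, uniformly in $n$. Thus $\|\bar P_su_n\|\le Cs^{-3/2}\|r^4u_n\|$. Sum the squares over $n$. ∎

**Lemma 4.** *Let $0\le N\le W$ be locally bounded on $[1,\infty)$, and let $0<\beta<\alpha\le3$. Suppose that for every $M\ge2$,*

$$\begin{aligned}W(MR)&\le CN(R)+CM^{-4}W(R)+C_MR^{-\beta},\\ N(MR)&\le\big(CM^{-\alpha}+\varepsilon_M(R)\big)W(R)+C_MR^{-\beta},\end{aligned} \tag{11}$$

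*with $\varepsilon_M(R)\to0$ as $R\to\infty$. Then $W(R)=O(R^{-\beta})$.*

*Proof.* Let $N^*(R)$ and $W^*(R)$ be the suprema of $x^\beta N(x)$ and $x^\beta W(x)$ over $[1,R]$. The first inequality, with $CM^{\beta-4}\le1/2$, gives $W^*\le C'(1+N^*)$. In the second, choose $M$ and then $R_1$ such that $C'M^\beta(CM^{-\alpha}+\varepsilon_M(R))\le1/2$ for $R\ge R_1$. Then $N^*(MR)\le C''+N^*(R)/2$, so $N^*$ and $W^*$ are bounded. ∎

### S4. Proof of Theorem 1

Let $v_t$ and $w_t$ be the time derivatives of $\mathbb E[e\cdot X_0\mid\eta]$ and $\mathbb E[(e\cdot X_0)^2\mid\eta]$. Itô's formula gives $v_t=P_tb_0$ and $w_t=2P_ta_0+2P_t'b_0$. Consequently

$$v_{t+s}=P_sv_t,\qquad w_{t+s}=P_sw_t+2P_s'v_t . \tag{12}$$

We use (12) with $t=R^2$ and $s=(M^2-1)R^2$.

**Step 1: a first bound on the drift.** By reflection symmetry, $\mathbb Ev_t=0$, $Q(v_t)=0$, and $p(v_t)$ is parallel to $e$. Put $N(R)=\|v_{R^2}\|$ and $W(R)=\|v_{R^2}\|_R$. Lemma 1 and the inequality $\|u\|_{MR}\le C(\|u\|+M^{-4}\|u\|_R)$ give the first line of (11). Lemma 2 and (9) give the second, with $\alpha=5/2$. Hence $\|v_{R^2}\|_R\le CR^{-9/4}$, locally uniformly in $\rho$.

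**Step 2: convergence of $Q(w_t)$.** Time reversal gives

$$D(t):=\tfrac12\mathbb Ew_t=\mathbb Ea_0-\int_0^t\langle b_0,P_sb_0\rangle ds=\mathbb Ea_0-\int_0^t\mathbb Ev_{s/2}^2\,ds . \tag{13}$$

In the box, any function $u$ that does not itself depend on $\rho$ satisfies

$$\rho_z\partial_{\rho_z}\mathbb Eu=\sqrt{\rho_z}\,Q_z(u)=\operatorname{Cov}(\mathcal N_z,u),$$

where $\mathcal N_z$ counts species $z$. By Section S1, the identity $\gamma_z(t):=\rho_z\partial_{\rho_z}D(t)=\frac12\sqrt{\rho_z}\,Q_z(w_t)$ persists as $L\to\infty$.

To bound $\operatorname{Cov}(\mathcal N_z,v^2)$ for $v=v_{R^2}$, divide the box into a ball of radius $R$ and shells of outer radii $2^kR$. Let $\tilde{\mathcal N}_k$ be the centered count in shell $k$. Let $v'$ be the conditional mean of $v$ given the region enclosed by that shell, with $v'=0$ for the ball. Independence and Hölder's inequality with exponents $6,2,3$ give

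$$|\mathbb E\tilde{\mathcal N}_kv^2|=|\mathbb E\tilde{\mathcal N}_k(v-v')(v+v')|\le C(2^kR)^{3/2}\,2^{-4k}\|v\|_R\,\|v\|_{L^3}.$$

Interpolation and the Markov property give $\|v\|_{L^3}\le\|v\|^{3/5}\|b_0\|_{L^{12}}^{2/5}$. Sum over $k$, let $L\to\infty$ and use Step 1. The result is $O(R^{-21/10})$, so $|\gamma_z'(t)|\le Ct^{-21/20}$ for large $t$.

Thus $D(t)$ and its density derivatives converge locally uniformly. The limit $D_0$ is continuously differentiable, and

$$Q(w_t)\to2\hat\gamma,\qquad\hat\gamma_z=\gamma_z/\sqrt{\rho_z}.$$

**Step 3: convergence of $p(v_t)$.** Put $d_z(t)=\sqrt{\rho_z}\,e\cdot p_z(v_t)$. Test the equation for $v_t$ with $\sum_{j\ne0,z_j=z}(e\cdot y_j)\zeta(r_j/J)$, where $\zeta$ is a smooth cutoff. Lemma 1 allows $J\to\infty$, and for almost every $t$,

$$d_z'(t)=\sqrt{\rho_z}\,Q_z(a_0\partial_0v_t)-\mathbb E\!\!\sum_{j\ne0,\,z_j=z}\!\!a_j\partial_jv_t .$$

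Both terms are bounded linear functionals of the weighted gradient, so their time integrals are limits of their box values. In the box, $\mathbb E[a_0\partial_0v_t]=D'(t)$, so the first term is $\gamma_z'(t)$. Integration by parts gives $d_z(0)=\gamma_z(0)$. Therefore $d_z(t)=\gamma_z(t)-c_z(t)$, where

$$c_z(t)=-\lim_{L\to\infty}\int_0^t\mathbb E\!\!\sum_{j\ne0,\,z_j=z}\!\!b_j(0)\,b_0(s)\,ds .$$

By Itô's formula and time reversal, $c_z(t)$ is also the derivative of $\frac16\mathbb E\sum_{j\ne0,z_j=z}X_0\cdot X_j$.

To see that $c_z(t)$ converges, consider the box without an added particle and put $J_z=\sum_{z_j=z}b_j$. Integration by parts bounds $|\mathbb EJ_zu|^2$ by $\Lambda\rho_zL^3$ times the Dirichlet form of $u$. Hence $\int_0^\infty\mathbb E[J_z(0)J_z(s)]ds\le\Lambda\rho_zL^3$. Reversibility and Cauchy–Schwarz then give

$$\int_0^\infty\big|\mathbb E[J_z(0)J_{z_0}(s)]\big|\,ds\le\Lambda L^3\sqrt{\rho_z\rho_{z_0}} .$$

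By the Mecke formula, the integrand in $c_z(t)$ equals

$$\frac{\mathbb E[J_z(0)J_{z_0}(s)]}{\rho_{z_0}L^3}-\delta_{zz_0}\langle b_0,P_sb_0\rangle .$$

The last correlation is nonnegative with integral at most $\Lambda$. So $c_z(t)$ has bounded variation on $[0,\infty)$ and converges to $c_z$. We conclude that

$$p(v_t)\to\hat p\,e,\qquad\hat p_z=(\gamma_z-c_z)/\sqrt{\rho_z}.$$

**Step 4: sharp bounds.** Repeat Step 1 using (10). By Step 3 the term $\nabla G_s\cdot p$ has norm $O(R^{-5/2})$. Lemma 4 with $\alpha=3$ gives

$$\|v_{R^2}\|_R\le CR^{-5/2}.$$

Now let $\tilde w=w-\mathbb Ew$. Lemma 1 gives $\|P_s'v_{R^2}\|_{MR}\le C_MR^{-3/2}$, and Step 2 gives $\|G_sQ(w_{R^2})\|\le CR^{-3/2}$. By (9) and (12), Lemma 4 applies to $\tilde w$ with $\alpha=5/2$, and

$$\|\tilde w_{R^2}\|_R\le CR^{-3/2}.$$

**Step 5: the limit.** Put $T=M^2R^2$. In (12), replace $P_s,P_s'$ by $\bar P_s,\bar P_s'$. By Lemma 2 and Step 4, the error is $o(T^{-3/4})$ at fixed $M$.

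Apply (9) to $\tilde w_{R^2}$. For the drift term use (8), apply (10) at time $s/2$, and use $\|\partial_0\bar P_{s/2}\|\le Cs^{-1/2}$. This gives

$$\big\|\tilde w_T-2G_s\hat\gamma-4D_0s\,(e\cdot\nabla)^2G_s\hat p\big\|\le\big(CM^{-1/2}+o(1)\big)T^{-3/4}.$$

Replacing $s$ by $T$ costs $O(M^{-2}T^{-3/4})$. Let $T\to\infty$ and then $M\to\infty$. Summing over the three axes and integrating in time yields

$$\Big\|\mu_t-\mathbb E\mu_t-\int_0^t\big(6G_s\hat\gamma+4D_0s\nabla^2G_s\hat p\big)ds\Big\|=o(t^{1/4}).$$

In eigenmode $\nu$ we have $\int_0^ts\nabla^2G_s\,ds=\lambda_\nu^{-1}(tG_t-\int_0^tG_s\,ds)$, and $\int_0^tG_s\,ds$ is the erfc term of (3). The integral above is therefore $\sqrt{\rho_z}K_t$.

Finally, $\int G_sG_{s'}\,d^3y=[4\pi\lambda_\nu(s+s')]^{-3/2}$ in each mode. Integrating over the times gives (5). The quadratic form in (5) is positive definite, and $(\gamma,c)\mapsto(\Theta,\Theta')$ is invertible. ∎

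### S5. Proof of Theorem 2

Write $\nabla V(q)=q/\ell^2+g(q)$. Integration by parts gives $\mathbb Eg=0$ and $\mathbb E[q\otimes g]=0$. Duhamel's formula for (2) gives $X_0(t)=m_t+\xi_t-\epsilon_t$, where

$$m_t=\sum_j\Gamma_t(j)\,(x_j-x_0)\big|_{\text{time }0},\qquad \xi_t=\sqrt2\int_0^t\sum_j\Gamma_{t-s}(j)\,dW_j(s),$$

$$\epsilon_t=\int_0^t\sum_jh_{t-s}(j)\,g(q_j(s))\,ds,\qquad h_s(j)=\Gamma_s(j+1)-\Gamma_s(j).$$

As $n\to\infty$, Fourier transformation bounds the Euclidean norm $|h_s|$ by $C(1+s)^{-3/4}$, and that of its discrete gradient by $C(1+s)^{-5/4}$.

**The anharmonic term is negligible.** Stationarity and the Marcinkiewicz–Zygmund inequality give $\|\epsilon_t\|_{L^6}\le Ct^{1/4}$. We show that $\|\epsilon_t\|=o(t^{1/4})$, an instance of the Boltzmann–Gibbs principle [20]. Treat one Cartesian component of $g$ at a time.

Consider the functions $g_F=F\cdot\nabla V-\operatorname{div}F$, with $F$ smooth and compactly supported in the domain of $V$. They are dense among the mean-zero functions, because a function orthogonal to all of them has zero gradient on a connected set. Choose $F$ with $\|g-g_F\|\le\delta$. Then $|\mathbb EF|=|\mathbb E[q\,g_F]|\le C\delta$.

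Divide the bonds into blocks of length $J$. Replacing $h$ by its block averages changes $\epsilon_t$ by $O_J(1)$ in norm. In each block put

$$Y=\frac1{J-1}\sum_{i\ne j}\big[g_F(q_i)-F(q_i)\cdot\nabla V(q_j)\big].$$

Split $F$ into its mean and its fluctuation. Independence of the bonds gives $\|\sum_ig(q_i)-Y\|\le C\delta\sqrt J+C_F$. Since blocks are independent, replacing the block sums by $Y$ changes $\epsilon_t$ by at most $(C\delta+C_FJ^{-1/2})t^{1/4}$.

For any smooth function $u$ of the bonds,

$$\mathbb E[Yu]=\frac1{J-1}\sum_{i\ne j}\mathbb E\big[F(q_i)\cdot(\nabla_{q_i}-\nabla_{q_j})u\big].$$

Each difference $\nabla_{q_i}-\nabla_{q_j}$ is, up to sign, a sum of bead gradients within the block. The remaining integrand $I_s$ therefore satisfies $\langle I_s,H^{-1}I_s\rangle\le C_{F,J}|h_{t-s}|^2$, where $-H$ is the reversible generator of the bonds. The spectral theorem and Young's convolution inequality give

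$$\mathbb E\Big|\int_0^tI_s(q(s))\,ds\Big|^2=\int_0^t\!\!\int_0^t\langle I_s,e^{-|s-s'|H}I_{s'}\rangle\,ds\,ds'\le2\int_0^t\langle I_s,H^{-1}I_s\rangle ds\le C_{F,J}.$$

Let $t\to\infty$, then $J\to\infty$, then $\delta\to0$. This proves the $L^2$ bound, and interpolation gives $\|\epsilon_t\|_{L^4}=o(t^{1/4})$.

Both $m_t$ and $\xi_t$ are $O(t^{1/4})$ in $L^4$. The noise $\xi_t$ is centered and independent of the initial state. Since $B_t=|m_t|^2$,

$$\big\|\mu_t-B_t-\mathbb E|\xi_t|^2\big\|=o(t^{1/2}). \tag{14}$$

**Half of the variance is angular.** Write $m_t=m_++m_-$ for the independent contributions of the two arms. Then $m_+=\sum_{j\ge0}\omega_jq_j$ with $\omega_j=\sum_{i>j}\Gamma_t(i)$. Each Cartesian component of $m_\pm$ has variance $s_t^2=\ell^2\sum_{j\ge0}\omega_j^2$, which is of order $\sqrt t$. The fourth cumulants are $O(\sum_j\omega_j^4)=O(s_t^2)$. Hence

$$\operatorname{Var}B_t=24s_t^4+O(s_t^2),\qquad\mathbb E(2m_+\cdot m_-)^2=12s_t^4 .$$

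Invert one arm through the central bead. This preserves the equilibrium measure, every distance $|x_j-x_0|$, and both $|m_\pm|^2$, but it reverses the sign of $m_+\cdot m_-$. Every function $T$ of the distances therefore satisfies $\|B_t-T\|^2\ge12s_t^4$. Together with (14), this proves the asymptotic claims. For harmonic bonds, $g$ and the fourth cumulants vanish, so the statements hold at every $t$ and $n$. ∎
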